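\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Om}{\Omega}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Lane--Emden problems on $\Sp^2$ for every exponent]{Power convexity for Lane--Emden problems on convex domains of $\Sp^2$ for every exponent $p>1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

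\begin{abstract}
Let $\Om\subset\Sp^2$ be uniformly convex. We prove that $u^{\frac{1-p}{2}}$ is strictly convex for every $p>1$ and every positive Dirichlet solution of $-\Delta u=u^p$ on the connected component of solutions issued from $p=1$. This was known for $p\le3$ (Grossi, Provenzano and Raom) and for $p\le4$ (Liang and Wang). For $p\ge3$ we obtain a lower bound on the Hessian that does not depend on the domain. It follows that every convex domain of $\Sp^2$, smooth or not, carries a solution with this convexity property for every $p>1$. For $p\le3$ we also show that such a solution is nondegenerate with Morse index one, and that it is unique if $\Om$ is uniformly convex.
\end{abstract}
\maketitle

\section{Introduction and Statement of the Main Results}

Let $g$ be the round metric of curvature $1$ on $\Sp^2\subset\R^3$, and let $\Delta$ be its Laplace--Beltrami operator. Given a domain $\Om\subset\Sp^2$ and $p>1$, we consider solutions $u\in C^2(\Om)\cap C(\overline\Om)$ of
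\begin{equation}\tag{$P_p$}\label{P}
\begin{cases}
-\Delta u=u^p&\text{in }\Om,\\
u>0&\text{in }\Om,\\
u=0&\text{on }\partial\Om.
\end{cases}
\end{equation}
The question is whether the convexity of $\Om$ passes to the superlevel sets of $u$.

\begin{definition}
A domain $\Om\subset\Sp^2$ is \emph{convex} if it is the intersection of $\Sp^2$ with a nonempty open convex cone other than $\R^3$. It is \emph{uniformly convex} if, in addition, $\partial\Om$ is smooth and has positive geodesic curvature $\kappa_g$.
\end{definition}

Hemispheres, lunes and convex polygons are thus convex domains, and every convex domain lies in an open hemisphere.

\begin{definition}
A solution $u$ of \eqref{P} is \emph{power convex} if the covariant Hessian $\nabla^2v$ of $v:=u^{\frac{1-p}{2}}$ is positive semidefinite in $\Om$. It is \emph{strictly power convex} if $\nabla^2v$ is positive definite in $\Om$.
\end{definition}

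In Euclidean space, results of this type go back to Makar-Limanov \cite{ML} for the torsion function, to Brascamp and Lieb \cite{BL} for the first eigenfunction, and to Kennington \cite{Ke} for sublinear powers. Lin \cite{Lin} proved that in a convex planar domain the least-energy solution is unique and power convex for every $p>1$. Very recently Chen, Luo, Peng, Zhong and Zhou \cite{CLPZZ}, and Bartolucci, Cosentino, Dutta and Thizy \cite{BCDT}, showed that there is no other positive solution.

On the sphere, the log-concavity of the first eigenfunction is due to Lee and Wang \cite{LeeWang}. Problem \eqref{P} was studied by Grossi, Provenzano and Raom \cite{GPR}, and then by Liang and Wang \cite{LW}. To describe their results, let $\Om$ be uniformly convex and set
\[
\cS:=\{(p,u)\in(1,\infty)\times C(\overline\Om):\ u\text{ solves \eqref{P}}\}.
\]
For $p$ near $1$ the solution is unique, and these solutions form a curve $\Gamma\subset\cS$ (Proposition \ref{start}). We denote by $\cK$ the connected component of $\cS$ that contains $\Gamma$.

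\begin{theorem}[{\cite[Theorem 1.5]{GPR}, \cite[Theorem 1.1]{LW}}]\label{known}
Let $\Om\subset\Sp^2$ be uniformly convex. Then $\nabla^2u^{\frac{1-p}2}>0$ on the component of $\cS\cap\{p\le3\}$ containing $\Gamma$, and $\nabla^2u^{\frac{1-p}3}>0$ on the component of $\cS\cap\{p\le4\}$ containing $\Gamma$.
\end{theorem}

In both papers the bound on $p$ is caused by a curvature term that changes sign. Whether the superlevel sets remain convex for $p>3$ is posed as an open problem in \cite{GPR}.

\subsection{Statement of the main results}
Our main theorem removes the bound on $p$.

\begin{theorem}\label{main}
Let $\Om\subset\Sp^2$ be uniformly convex. Then $\cK$ contains a solution for every $p>1$, and every solution on $\cK$ is strictly power convex. If $(p,u)\in\cK$ and $p\ge3$, then $v=u^{\frac{1-p}2}$ satisfies
\begin{equation}\label{quant}
\det\nabla^2v\ \ge\ \frac{p-1}{p+1}\,v\,\Delta v
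\qquad\text{and}\qquad
\nabla^2v\ >\ \frac{p-1}{p+1}\,v\,g\qquad\text{in }\Om.
\end{equation}
\end{theorem}

Estimate \eqref{quant} does not involve the domain, so it survives approximation.

\begin{theorem}\label{general}
Let $\Om\subset\Sp^2$ be any convex domain and let $p>1$. Then \eqref{P} has a strictly power convex solution, which satisfies \eqref{quant} if $p\ge3$.
\end{theorem}

\begin{corollary}\label{levels}
The solutions in Theorems \ref{main} and \ref{general} have exactly one critical point, a nondegenerate maximum. For $0<t<\max u$ the set $\{u>t\}$ is uniformly convex. If $p\ge3$, its boundary satisfies
\[
\kappa_g>\frac{2}{p+1}\,\frac{u}{|\nabla u|}.
\]
\end{corollary}

It is noted in \cite{GPR} that Lin's nondegeneracy lemma has no known spherical counterpart, so that $\cK$ might bifurcate. We exclude this in the range of exponents considered there. Let $\lambda_1(u)<\lambda_2(u)\le\dots$ be the Dirichlet eigenvalues of $-\Delta-pu^{p-1}$ in $\Om$.

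\begin{theorem}\label{nondeg}
Let $\Om\subset\Sp^2$ be convex and let $1<p\le3$.
\begin{enumerate}[(a)]
\item Every power convex solution of \eqref{P} is nondegenerate and has Morse index one. More precisely,
\[
\lambda_1(u)<0<\frac{2(p-1)}{5-p}\le\lambda_2(u).
\]
For $p=3$ the last inequality is an equality on the hemisphere.
\item If $\Om$ is uniformly convex, then \eqref{P} has exactly one power convex solution $u_p$, and $\cK\cap\{p\le3\}$ is the $C^1$ curve $p\mapsto(p,u_p)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem \ref{main} answers the open problem of \cite{GPR}, for all $p>3$, in the class of solutions to which the main theorem of \cite{GPR} applies. We do not prove that $\cS=\cK$, nor that least-energy solutions lie on $\cK$ when $p$ is far from $1$. Solutions off $\cK$, if there are any, are not covered by Theorem \ref{main}.
\end{remark}

\begin{remark}
For $p\le4$ the convexity of $u^{\frac{1-p}3}$ obtained in \cite{LW} is stronger than that of $u^{\frac{1-p}2}$, and \cite{LW} also treats $\Sp^n$ for $p\le\frac{2n}{2n-3}$. What is new here is the range $p>4$, the bound \eqref{quant}, the passage to arbitrary convex domains (left open for $p>1$ in \cite[Section 7.1]{GPR}), and Theorem \ref{nondeg}.
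\end{remark}

\subsection{Strategy of the proof}
Like \cite{GPR,LW}, we fix the domain and continue in $p$. Those papers show, in the spirit of \cite{CF}, that the Hessian cannot acquire a null direction. For large $p$ the computation at a null direction gives no contradiction. We therefore propagate a stronger inequality, which keeps the Hessian away from degenerate matrices. We follow the harmonic mean of the two eigenvalues of $\nabla^2v/v$,
\begin{equation}\label{defh}
h:=\frac{2\det\nabla^2v}{v\,\Delta v},\qquad\text{and its infimum}\qquad k(p,u):=\inf_\Om h .
\end{equation}
The proof of Theorem \ref{main} has four ingredients.
\begin{enumerate}[(I)]
\item Near $p=1$ one has $k>0$ (Proposition \ref{start}).
\item An a priori bound shows that $\cK$ reaches every $p>1$ (Corollary \ref{onto}).
\item The function $h$ blows up at $\partial\Om$, so $k$ is attained and is continuous on $\cS$ (Lemma \ref{bdry}).
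\item Certain values of $k$ are forbidden: $0$ if $p<3$, the interval $[0,1)$ if $p=3$, and the interval $[1,2\frac{p-1}{p+1}]$ if $p>3$ (Theorem \ref{gap}).
\end{enumerate}
Thus at $p=3$ convexity improves by itself to $k\ge1$, and this is the inequality that can be continued to all larger $p$.

Auxiliary functions built from the Hessian determinant appear already in \cite{ML,APP}. The idea of running the continuity method on a curved surface with a nonzero barrier for the Hessian is used for the first eigenfunction by Khan, Nguyen, Tuerkoen and Wei \cite{KNTW}. The new points are the choice of $h$ and the factorization \eqref{key}.

\subsection{Organization of the paper}
Section \ref{s:prel} fixes the notation and recalls (I). Sections \ref{s:bounds}, \ref{s:bdry} and \ref{s:gap} prove (II), (III) and (IV). Theorems \ref{main} and \ref{general} are proved in Section \ref{s:proof}, and Theorem \ref{nondeg} in Section \ref{s:nondeg}. Section \ref{s:further} lists what remains open.

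\section{Preliminaries}\label{s:prel}

\subsection{Notation}
We identify symmetric $2$-tensors with endomorphisms. For $\xi\in\R^3$ we write $\ell_\xi(x):=\xi\cdot x$, so that $\nabla^2\ell_\xi=-\ell_\xi\,g$. We use the constants
\[
\beta:=\frac{p-1}2,\qquad \alpha:=\frac1\beta,\qquad a:=1+\alpha=\frac{p+1}{p-1},\qquad \delta:=1-\alpha=\frac{p-3}{p-1}.
\]
A positive solution of $-\Delta u=u^p$ is smooth, and $v=u^{-\beta}$ satisfies
\begin{equation}\label{veq}
v\,\Delta v=a|\nabla v|^2+\beta .
\end{equation}
In particular $\Delta v>0$. Hence $h$ is well defined, $\nabla^2v>0$ exactly where $h>0$, and $\nabla^2v\ge0$ exactly where $h\ge0$.

If $\partial\Om$ is smooth, elliptic estimates show that solutions of \eqref{P} belong to $C^2(\overline\Om)$, and that convergence in $\cS$ implies convergence in $C^2(\overline\Om)$.

\subsection{Exponents close to $1$}
The following is the only result that we take from \cite{GPR,LW}.

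\begin{proposition}[{\cite[Theorem 1.1(i)]{LW}; see also \cite[Sections 3 and 6]{GPR}}]\label{start}
Let $\Om$ be uniformly convex. There is $\varepsilon>0$ such that for $1<p<1+\varepsilon$ problem \eqref{P} has exactly one solution $u_p$. It is nondegenerate and strictly power convex, and $\Gamma:=\{(p,u_p):1<p<1+\varepsilon\}$ is connected.
\end{proposition}

In \cite{LW} the positivity of the Hessian is stated for $u^{\frac{1-p}3}$. It passes to $v=(u^{\frac{1-p}3})^{3/2}$ by the chain rule.

\section{A priori bounds in a convex domain}\label{s:bounds}

We need bounds that do not depend on the curvature of the boundary.

\begin{lemma}\label{apriori}
Let $r>0$ and $1<p_1<p_2$. There is a constant $C$ with the following property. If $\Om$ is uniformly convex and contains a disc of radius $r$, and $u$ solves \eqref{P} with $p\in[p_1,p_2]$, then
\[
2<\|u\|_\infty^{p-1}\le C,\qquad u\le C\dist(\cdot,\partial\Om).
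\]
\end{lemma}

\begin{proof}
Put $m:=\|u\|_\infty$ and $\rho:=m^{-\beta}$. Given $x_*\in\partial\Om$, choose a unit vector $\xi$ such that $\ell:=\ell_\xi$ is positive in $\Om$ and vanishes at $x_*$. Green's formula gives
\[
\int_\Om\ell u^p=2\int_\Om\ell u-\int_{\partial\Om}\ell\,\partial_\nu u\ge2\int_\Om\ell u .
\]
Hence $m^{p-1}>2$, that is, $\rho^2<1/2$. In $\Om\cap\{\ell<\rho\}$ the function $\eta:=2\ell/\rho-\ell^2/\rho^2$ satisfies
\[
-\Delta\eta\ge2(1-\ell^2)\rho^{-2}\ge\rho^{-2}\ge-\Delta(u/m),
\]
and $\eta\ge u/m$ on the boundary of this set. So $u/m\le2\ell/\rho$ in $\Om$. As $x_*$ is arbitrary,
\begin{equation}\label{lip}
u/m\le2\rho^{-1}\dist(\cdot,\partial\Om).
\end{equation}

It remains to bound $m$, for which we use the blow-up method of \cite{GS}. Suppose that $m_j\to\infty$ along a sequence $(\Om_j,u_j)$ whose exponents converge to some $p\in[p_1,p_2]$. Let $x_j$ be a maximum point of $u_j$. Project the hemisphere centred at $x_j$ gnomonically onto the plane, and dilate by $1/\rho_j$. The part of $\Om_j$ in this hemisphere becomes a convex set $D_j\subset\R^2$, and $u_j/m_j$ becomes a function $U_j\le1$ with $U_j(0)=1$. By \eqref{lip}, $U_j\le2\dist(\cdot,\partial D_j)$. Along a subsequence, $D_j$ converges locally to an open convex set $D\ni0$, and $U_j\to U$ in $C^2_{\rm loc}(D)$, where $U\in C(\overline D)$ and
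\[
-\Delta U=U^p,\quad 0<U\le U(0)=1\quad\text{in }D,\qquad U=0\quad\text{on }\partial D .
\]
Since $\Om_j$ contains the convex hull of $x_j$ and a disc of radius $r$, the set $D$ contains an infinite sector. There are three cases.

If $D=\R^2$, then $U$ is positive and superharmonic, hence constant, which is absurd. If $D$ is a half-plane, no bounded positive solution exists \cite{Da}. Otherwise the recession cone of $D$ is a sector with opening in $(0,\pi)$; let $e$ be its bisector. Every cap $D\cap\{y\cdot e<t\}$ is then bounded, and its reflection across $\{y\cdot e=t\}$ lies in $D$. As in \cite{EL}, the method of moving planes gives $\partial_eU>0$ in $D$; in the form of \cite{BN} it needs no regularity of $\partial D$. This contradicts $\nabla U(0)=0$.
\end{proof}

\begin{corollary}\label{onto}
Let $\Om$ be uniformly convex. Then $\cS\cap\{p_1\le p\le p_2\}$ is compact for all $1<p_1<p_2$, and $\cK$ contains a solution for every $p>1$.
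\end{corollary}

\begin{proof}
Compactness follows from Lemma \ref{apriori} and elliptic estimates. The solutions are the nonzero fixed points of the compact map $u\mapsto(-\Delta)^{-1}u_+^p$ on $C(\overline\Om)$. For $p\in[p_1,p_2]$ they lie in a fixed open set $\{1<\|u\|_\infty<C'\}$. If $p_1<1+\varepsilon$, the degree on this set at $p=p_1$ is $\pm1$ by Proposition \ref{start}. The Leray--Schauder continuation theorem \cite{LS} then gives a connected subset of $\cS$ that contains $(p_1,u_{p_1})$ and meets $\{p=p_2\}$.
\end{proof}

\section{The harmonic mean near the boundary}\label{s:bdry}

\begin{lemma}\label{bdry}
Let $\Om$ be uniformly convex. Every point of $\cS$ has a neighbourhood on which the infimum of $h$ is attained, and is attained only in a fixed compact subset of $\Om$. The function $k:\cS\to\R$ is continuous.
\end{lemma}

\begin{proof}
We have $\nabla^2v/v=\beta u^{-2}\big[(\beta+1)\,du\otimes du-u\nabla^2u\big]$. Let $J$ be the rotation by $\pi/2$. Taking the determinant and the trace, we find
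\[
u\,h=2\beta\,\frac{-(\beta+1)\nabla^2u(J\nabla u,J\nabla u)+u\det\nabla^2u}{(\beta+1)|\nabla u|^2+u^{p+1}} .
\]
By Hopf's lemma the denominator is positive on $\overline\Om$. So the right-hand side is an element of $C(\overline\Om)$ that depends continuously on $(p,u)\in\cS$. If $\tau$ is a unit tangent vector to $\partial\Om$, then $\nabla^2u(\tau,\tau)=-\kappa_g|\nabla u|$. Hence the right-hand side equals $2\beta\kappa_g|\nabla u|>0$ on $\partial\Om$. It follows that $h\to+\infty$ at $\partial\Om$, locally uniformly on $\cS$, and both claims follow.
\end{proof}

\section{Forbidden values for the minimum of the harmonic mean}\label{s:gap}

Until Theorem \ref{gap} the arguments are local, and $u$ is any positive solution of $-\Delta u=u^p$ in an open subset of $\Sp^2$. We set
\[
X:=\frac{\nabla v}v,\qquad q:=|X|^2,\qquad b:=\frac\beta{v^2},\qquad \sigma:=\frac{\Delta v}v=aq+b,\qquad M:=\alpha\sigma+2,
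\]
\[
B:=\frac{2\nabla^2v}{v}-\sigma g,\qquad z:=\langle BX,X\rangle .
\]
The tensor $B$ is trace-free. We denote its eigenvalues by $\pm R$, with $R\ge0$. Then $B^2=R^2g$ and $|z|\le Rq$. The eigenvalues of $\nabla^2v/v$ are $(\sigma\pm R)/2$, so
\begin{equation}\label{hR}
h=\frac{\sigma^2-R^2}{2\sigma}.
\end{equation}

\begin{lemma}\label{ident}
The following identities hold:
\begin{align}
\nabla\sigma&=aBX-\delta\sigma X,\label{gs}\\
\dv B&=\alpha BX+MX,\label{dB}\\
\Delta\sigma&=aR^2-\delta\sigma^2+\big[aM+\delta(1+\delta)\sigma\big]q-2a\delta z.\label{ls}
\end{align}
Moreover, where $R>0$,
\begin{equation}\label{lR}
\begin{split}
R^2\Delta\log R={}&R^2\big(2+\alpha(\sigma-q)\big)+M(R^2+Mq-\delta z)\\
&+\langle\alpha\nabla\sigma-2M\nabla\log R,\,BX\rangle .
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
We have
\[
\nabla X=\tfrac12(B+\sigma g)-X\otimes X,\qquad \dv X=\sigma-q .
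\]
Thus $\nabla q=BX+(\sigma-2q)X$. Since $\nabla b=-2bX$ and $a-2=-\delta$, this gives \eqref{gs}.

On $\Sp^2$ one has $\dv\nabla^2v=\nabla\Delta v+\nabla v$. Inserting $\nabla^2v=\frac v2(B+\sigma g)$ and $\Delta v=\sigma v$, we get $\dv B+BX=\nabla\sigma+(\sigma+2)X$, which gives \eqref{dB}. Consequently
\begin{equation}\label{dBX}
\dv(BX)=\langle\dv B,X\rangle+\langle B,\nabla X\rangle=R^2+Mq-\delta z .
\end{equation}
The divergence of \eqref{gs} is therefore
\[
\Delta\sigma=a(R^2+Mq-\delta z)-\delta(az-\delta\sigma q)-\delta\sigma(\sigma-q),
\]
which is \eqref{ls}.

Where $R>0$, choose a local orthonormal frame with $Be_1=Re_1$ and $Be_2=-Re_2$. Let $\omega:=\langle\nabla e_1,e_2\rangle$ and $\omega_i:=\omega(e_i)$. Then
\[
\dv B=(e_1R+2R\omega_2)\,e_1+(-e_2R+2R\omega_1)\,e_2,
\]
so that $R^{-2}B\dv B=\nabla\log R+2(\omega_2e_1-\omega_1e_2)$. Since the curvature is $1$, we have $\dv(\omega_2e_1-\omega_1e_2)=d\omega(e_1,e_2)=-1$. Together with \eqref{dB}, this yields
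\[
\Delta\log R=2+\dv\big(\alpha X+MR^{-2}BX\big).
\]
Expanding with \eqref{dBX} gives \eqref{lR}.
\end{proof}

\begin{proposition}\label{minimum}
Suppose that $h$ has a local minimum at $x_0$, with value $k\ge0$. Then the following holds at $x_0$.
\begin{enumerate}[(i)]
\item If $R>0$, set $\theta:=\sigma^2/R^2$ and $Y:=(4+2k)(\sigma-2k)+2\delta k^2$. Then
\begin{equation}\label{key}
T:=Yb+2(2-ak)(1+\delta k\theta)\,q+2\delta(k-1)\,\theta\,(\sigma q-z)\le0 .
\end{equation}
\item If $R=0$, then $p\le3$. If moreover $p=3$ and $k<1$, then $\nabla u=0$ and $u^2=2k$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{hR}, $R^2\le\sigma^2-2k\sigma$ near $x_0$, with equality at $x_0$.

\smallskip
\emph{Case (i).} The function $\Phi:=\log R-\frac12\log(\sigma^2-2k\sigma)$ has a local maximum at $x_0$. It suffices to show that $R^2\Delta\Phi=T$ there. Put $s:=\sigma-k$. At $x_0$ we have
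\begin{equation}\label{alg}
s^2=R^2+k^2,\qquad \theta(\sigma-2k)=\sigma,\qquad \frac{2s\sigma}{R^2}=\theta+1,\qquad\frac{2k\sigma}{R^2}=\theta-1 .
\end{equation}
The condition $\nabla\Phi=0$ reads $\nabla\log R=sR^{-2}\nabla\sigma$. Hence, by \eqref{lR},
\begin{align*}
R^2\Delta\Phi={}&R^2\big(2+\alpha(\sigma-q)\big)+M(R^2+Mq-\delta z)
+\Big(\alpha-\frac{2Ms}{R^2}\Big)\langle\nabla\sigma,BX\rangle\\
&-s\,\Delta\sigma+\Big(1+\frac{2k^2}{R^2}\Big)|\nabla\sigma|^2 .
\end{align*}
We insert \eqref{ls} and the following consequences of \eqref{gs}:
\[
\langle\nabla\sigma,BX\rangle=aR^2q-\delta\sigma z,\qquad
|\nabla\sigma|^2=(a^2R^2+\delta^2\sigma^2)q-2a\delta\sigma z .
\]
This gives $R^2\Delta\Phi=T_0+T_1q+T_2z$. Using $R^2=\sigma^2-2k\sigma$ and \eqref{alg}, the coefficients are
\begin{align*}
T_0&=R^2(4+2\alpha\sigma)-s(aR^2-\delta\sigma^2)\\
&=\sigma\big[(4+2k)\sigma-8k-2ak^2\big]=\sigma Y,\\[1mm]
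T_1&=(\alpha^2+a^2)R^2+M^2-3aMs-\delta(1+\delta)\sigma s+\delta^2\sigma^2+2k^2(a^2+\delta^2\theta)\\
&=-(6+2\alpha+4\alpha k)\sigma+4+6ak+2a^2k^2+2\delta^2k^2\theta,\\[1mm]
T_2&=\delta\big[-M-\alpha\sigma+M(\theta+1)+2as-2a\sigma-2ak(\theta-1)\big]\\
&=\delta\big[M\theta-\alpha\sigma-2ak\theta\big]=2\delta(1-k)\theta .
\end{align*}
Since $\sigma=aq+b$, we have $T_0=Yb+aYq$. Therefore
\begin{equation}\label{key2}
R^2\Delta\Phi=Yb+\big[4-2ak+2\delta(k-1)\sigma+2\delta^2k^2\theta\big]q+2\delta(1-k)\theta z .
\end{equation}
Inside the bracket, substitute $\sigma=\theta\sigma-2k\theta$ and use $\delta k-2(k-1)=2-ak$. The right-hand side becomes $T$.

\smallskip
\emph{Case (ii).} Now $\sigma\ge2h\ge2k=\sigma(x_0)$ near $x_0$. So $\nabla\sigma=0$ and $\Delta\sigma\ge0$ at $x_0$. If $p>3$, then $\delta>0$, and \eqref{gs} forces $X=0$. Then \eqref{ls} gives $\Delta\sigma=-\delta\sigma^2<0$, a contradiction.

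Let $p=3$, so that $\alpha=\beta=1$, $a=2$, $\delta=0$, and $M=2k+2$ at $x_0$. A trace-free symmetric tensor on a surface satisfies $|\nabla B|^2\ge|\dv B|^2$. As $R^2=\frac12|B|^2$ and $B(x_0)=0$, \eqref{dB} gives $\Delta(R^2)=|\nabla B|^2\ge M^2q$ at $x_0$. By \eqref{ls}, $\Delta\sigma=2Mq$ there. Hence
\[
0\le\Delta(\sigma^2-2k\sigma-R^2)\le4kMq-M^2q=2M(k-1)q .
\]
If $k<1$, then $q=0$, and so $2k=\sigma=b=u^2$.
\end{proof}

\begin{theorem}\label{gap}
Let $\Om$ be uniformly convex and $(p,u)\in\cS$. Let $k=k(p,u)$ be attained at $x_0\in\Om$.
\begin{enumerate}[(a)]
\item If $p<3$, then $k\ne0$.
\item If $p=3$, then $k\notin[0,1)$.
\item If $p>3$, then $k\notin[1,2/a]$.
\item If $p>3$ and $k\in[\frac12,1)$, then $\delta\sigma(x_0)+(1-k)\sigma(x_0)^2>2$.
\end{enumerate}
Statement (a) is local: if $p<3$, then for a positive solution in any open set, $h$ has no local minimum with value $0$.
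\end{theorem}

\begin{proof}
We may assume $k\ge0$, and we work at $x_0$. Then $R\le\sigma$, so $\sigma q-z\ge0$. If $R>0$ and $p\ge3$, then $Yb>0$, because $\sigma-2k=R^2/\sigma>0$ and $\delta\ge0$.

(a) If $k=0$, then $R=\sigma>0$ and $\theta=1$. Since $\delta<0$,
\[
T=4\sigma b+4q-2\delta(\sigma q-z)>0,
\]
against \eqref{key}.

(b) Let $k<1$. If $R>0$, then $T=Yb+4(1-k)q>0$, against \eqref{key}. If $R=0$, then $k=\sigma/2>0$, so $v$ is convex in $\Om$. By Proposition \ref{minimum}(ii), $x_0$ is a critical point of $v$, hence a maximum point of $u$, and $\|u\|_\infty^2=2k<2$. This contradicts Lemma \ref{apriori}.

(c) By Proposition \ref{minimum}(ii), $R>0$. For $1\le k\le2/a$ the first term of $T$ is positive and the other two are nonnegative, against \eqref{key}.

(d) Again $R>0$, and we use the expression \eqref{key2} for $T$. We have $4-2ak\ge4(1-k)$ and $\theta z\ge-\theta Rq=-\sigma\sqrt\theta\,q$. With $t:=\delta\sqrt\theta$,
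\[
2k^2t^2-2(1-k)\sigma t\ge\tfrac12t^2-2(1-k)\sigma t\ge-2(1-k)^2\sigma^2 .
\]
Hence
\[
0\ge T\ge Yb+2(1-k)\big[2-\delta\sigma-(1-k)\sigma^2\big]q .
\]
Since $Yb>0$, the bracket is negative.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{general}}\label{s:proof}

For uniformly convex $\Om$, define
\[
\cG:=\{(p,u)\in\cS:\ p<3,\ k(p,u)>0\}\ \cup\ \{(p,u)\in\cS:\ p\ge3,\ k(p,u)\ge1\}.
\]
By Theorem \ref{gap}(a) and (b),
\begin{equation}\label{Gchar}
\text{for }p\le3,\qquad(p,u)\in\cG\iff u\text{ is power convex}.
\end{equation}

\begin{lemma}\label{clopen}
The set $\cG$ is open and closed in $\cS$.
\end{lemma}

\begin{proof}
Let $(p_j,u_j)\to(p,u)$ in $\cS$. By Lemma \ref{bdry}, $k_j:=k(p_j,u_j)\to k:=k(p,u)$.

Suppose first that $(p_j,u_j)\in\cG$ for all $j$. If $p\le3$, then $k\ge0$ and \eqref{Gchar} applies. If $p>3$, then $k_j\ge1$ for large $j$, so $k\ge1$. In both cases $(p,u)\in\cG$. Thus $\cG$ is closed.

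Suppose now that $(p,u)\in\cG$. We show that $(p_j,u_j)\in\cG$ for large $j$. This is clear if $p<3$. It is also clear if $p>3$, since then $k>2/a>1$ by Theorem \ref{gap}(c).

Let $p=3$, and assume that $(p_j,u_j)\notin\cG$ along a subsequence. Since $k\ge1$, we have $k_j\ge\frac12$ for large $j$. By \eqref{Gchar} we must have $p_j>3$, and hence $k_j<1$. Thus $k_j\to1$ and $\delta_j\to0$. By Lemma \ref{bdry} the minimum points $x_j$ of $h_j$ stay in a compact subset of $\Om$, so $\sigma_j(x_j)$ is bounded. Therefore
\[
\delta_j\sigma_j(x_j)+(1-k_j)\sigma_j(x_j)^2\to0,
\]
which contradicts Theorem \ref{gap}(d).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Corollary \ref{onto}, $\cK$ contains a solution for every $p>1$. By Proposition \ref{start}, $\Gamma\subset\cG$. So $\cK\subset\cG$ by Lemma \ref{clopen}, and every solution on $\cK$ is strictly power convex.

Let $p\ge3$. Then $k\ge2/a$: for $p=3$ because $2/a=1$, and for $p>3$ by Theorem \ref{gap}(c). This is the first inequality in \eqref{quant}. The second follows, since each of two positive numbers exceeds half of their harmonic mean.
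\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Project a hemisphere containing $\Om$ gnomonically onto $\R^2$. The image of $\Om$ is an open convex set, and we exhaust it by an increasing sequence of bounded smooth convex domains with positive boundary curvature. The projection sends great circles to lines, so it preserves the nonvanishing of curvature. We obtain uniformly convex domains $\Om_j\uparrow\Om$.

Let $u_j$ be a solution in $\Om_j$ given by Theorem \ref{main}. By Lemma \ref{apriori}, $\|u_j\|_\infty>1$ and $u_j\le C\dist(\cdot,\partial\Om)$, with $C$ independent of $j$. In particular the maximum points stay in a compact subset of $\Om$. A subsequence converges in $C^2_{\rm loc}(\Om)$ to a function $u\not\equiv0$ with $-\Delta u=u^p$ and $0\le u\le C\dist(\cdot,\partial\Om)$. By the strong maximum principle $u$ solves \eqref{P}.

If $p\ge3$, the limit satisfies $h\ge2/a$, which gives \eqref{quant}. If $p<3$, it satisfies $h\ge0$, and then $h>0$ by the local form of Theorem \ref{gap}(a).
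\end{proof}

\begin{proof}[Proof of Corollary \ref{levels}]
The function $v$ has positive definite Hessian in the convex domain $\Om$ and tends to $+\infty$ at $\partial\Om$. So it has exactly one critical point, a nondegenerate minimum, and its sublevel sets are convex and relatively compact. These are the superlevel sets of $u$. A level curve with unit tangent $\tau$ has curvature $\kappa_g=\nabla^2v(\tau,\tau)/|\nabla v|>0$. For $p\ge3$ the stated bound follows from \eqref{quant} and $v/|\nabla v|=u/(\beta|\nabla u|)$.
\end{proof}

\section{Nondegeneracy and proof of Theorem \ref{nondeg}}\label{s:nondeg}

Lin's argument \cite{Lin} rests on the three solutions of the linearized equation that come from translations and dilations of the plane. The sphere has no dilations. We shall instead bound the linearized operator from below by another elliptic operator, which does have three suitable explicit solutions.

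In this section $\Om$ is convex, $1<p\le3$, and $u$ is a power convex solution. Thus $\alpha\ge1$ and $W:=\nabla^2v+vg\ge vg$. Set
\[
c:=\frac{2(\alpha-1)}{2\alpha-1}\in[0,1),\qquad
\Lambda:=\frac2{2\alpha-1}=\frac{2(p-1)}{5-p},\qquad
A:=v^{-2a}\big(g-c\,v\,W^{-1}\big).
\]
Then $0<A\le v^{-2a}g$. We consider the elliptic operator
\[
\mathcal A\psi:=-\dv(A\nabla\psi)-v^{-2a}(\sigma+\Lambda)\psi
\]
and the map $G:\Om\to\R^3$, $G(x):=\nabla v(x)+v(x)\,x$.

\begin{lemma}\label{three}
For every $\xi\in\R^3$, the function $\psi_\xi:=\xi\cdot G$ satisfies $\mathcal A\psi_\xi=0$.
\end{lemma}

\begin{proof}
Write $\ell=\ell_\xi$ and $\psi=\psi_\xi=\langle\nabla v,\nabla\ell\rangle+v\ell$. Then $\nabla\psi=W\nabla\ell$. By \eqref{veq},
\[
\dv W=\nabla\Delta v+2\nabla v=2aWX-(\sigma+2\alpha)\nabla v .
\]
The trace of $W$ is $(\sigma+2)v$. Therefore
\begin{align*}
v^{2a}\dv(v^{-2a}\nabla\psi)&=-(\sigma+2\alpha)\langle\nabla v,\nabla\ell\rangle-(\sigma+2)v\ell\\
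&=-(\sigma+2\alpha)\psi+2(\alpha-1)v\ell,\\
v^{2a}\dv(v^{1-2a}W^{-1}\nabla\psi)&=v^{2a}\dv(v^{1-2a}\nabla\ell)=-(2\alpha+1)\psi+(2\alpha-1)v\ell .
\end{align*}
Subtract $c$ times the second identity from the first. The terms in $v\ell$ cancel, and $2\alpha-c(2\alpha+1)=\Lambda$.
\end{proof}

\begin{lemma}\label{gauss}
Let $\Om^\circ:=\{\xi\in\Sp^2:\ \ell_\xi\le0\text{ in }\Om\}$. Then $N:=G/|G|$ is a diffeomorphism of $\Om$ onto $\Sp^2\setminus\Om^\circ$.
\end{lemma}

\begin{proof}
The differential $dG=W$ maps $T_x\Sp^2$ onto itself, and $G\cdot x=v>0$. So $N$ is a local diffeomorphism with values in $\Sp^2\setminus\Om^\circ$.

Let $\xi\in\Sp^2\setminus\Om^\circ$. The function $\ell_\xi/v$ tends to $0$ at $\partial\Om$, so it attains a positive maximum $t$ in $\Om$. At a maximum point $\ell_\xi=tv$ and $\nabla\ell_\xi=t\nabla v$, that is, $\xi=tG$. Thus $N$ is onto.

Conversely, let $\xi=tG(x)$ with $t>0$. Along a unit-speed geodesic in $\Om$ starting at $x$, the function $\eta:=tv-\ell_\xi$ satisfies $\eta''+\eta>0$ and $\eta(0)=\eta'(0)=0$. Such a geodesic is shorter than $\pi$, so $\eta(r)=\int_0^r\sin(r-r')(\eta''+\eta)(r')\,dr'>0$ for $r>0$. Hence $x$ is the only maximum point of $\ell_\xi/v$, and $N$ is injective.
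\end{proof}

The next lemma is close in spirit to Hilbert's proof of Minkowski's quadratic inequality \cite{Hi}. Its second step is Lin's nodal line argument.

\begin{lemma}\label{index}
The form $\int_\Om\psi\,\mathcal A\psi$ is not negative definite on any two-dimensional subspace of $C_c^\infty(\Om)$.
\end{lemma}

\begin{proof}
For a smooth domain $D\Subset\Om$, let $\mu_1(D)<\mu_2(D)$ be the first two Dirichlet eigenvalues of $\mathcal A$. Given a compact set $E\subset\Om$, it suffices to find $D\supset E$ with $\mu_2(D)>0$.

\emph{Step 1. A family of discs.} Fix $x_0\in\Om$. The set $\Om^\circ$ is a nonempty compact subset of the open hemisphere $\{\ell_{x_0}<0\}$. Let $\Pi$ be the gnomonic projection of this hemisphere onto $\R^2$. Then $\Pi(\Om^\circ)$ is compact and convex. Choose a compact convex neighbourhood $C_0$ of it, with smooth positively curved boundary, such that $\Pi^{-1}(C_0)\cap N(E)=\emptyset$. Let $C_t$ be the closed $t$-neighbourhood of $C_0$, and set
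\[
D_t:=N^{-1}\big(\Sp^2\setminus\Pi^{-1}(C_t)\big)\quad(0\le t<\infty),\qquad D_\infty:=N^{-1}\big(\{\ell_{x_0}>0\}\big).
\]
By Lemma \ref{gauss} these are smooth topological discs, relatively compact in $\Om$, and $E\subset D_0$. Their boundaries vary continuously in $C^1$ with $t\in[0,\infty]$, so $\mu_2(D_t)$ is continuous. The function $\psi_{x_0}$ is positive in $D_\infty$ and vanishes on $\partial D_\infty$. By Lemma \ref{three}, $0=\mu_1(D_\infty)<\mu_2(D_\infty)$. It is therefore enough to prove that $\mu_2(D_t)\ne0$ for finite $t$.

\emph{Step 2. Zero is never the second eigenvalue.} Suppose that $\mu_2(D_t)=0$, with eigenfunction $\psi$, and let $f:=\langle A\nabla\psi,\nu\rangle$ on $\partial D_t$. By unique continuation $f\not\equiv0$. Green's formula and Lemma \ref{three} give
\begin{equation}\label{orth}
\int_{\partial D_t}f\,\psi_\xi=0\qquad\text{for all }\xi\in\R^3 .
\end{equation}
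Since $\psi_{x_0}<0$ on $\partial D_t$, the function $f$ takes both signs.

By Courant's theorem the sets $\{\psi>0\}$ and $\{\psi<0\}$ are connected. If $f$ had alternating signs at four cyclically ordered points of $\partial D_t$, the two pairs of opposite points could be joined by disjoint arcs in the disc $D_t$, which is impossible. So there are two points $x_1,x_2$ that divide $\partial D_t$ into two open arcs, with $f\ge0$ on the first and $f\le0$ on the second.

The map $\Pi\circ N$ sends $\partial D_t$ onto the strictly convex curve $\partial C_t$. The line through the images of $x_1$ and $x_2$ therefore separates the images of the two arcs strictly. This line corresponds to a great circle $\{\ell_\xi=0\}$. For the right sign of $\xi$, we have $\psi_\xi>0$ on the first arc and $\psi_\xi<0$ on the second. This contradicts \eqref{orth}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nondeg}]
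(a) Testing the equation with $(u-t)_+$ and letting $t\downarrow0$ shows that $u\in H^1_0(\Om)$ and $\int(|\nabla u|^2-pu^{p+1})=(1-p)\int u^{p+1}<0$. So $\lambda_1(u)<0$.

We have $v^a\Delta(v^{-a})=a(a+1)q-a\sigma$ and $pu^{p-1}=(a+1)b$, and the sum of these two quantities is $\sigma$. Hence, for $\varphi=v^{-a}\psi$,
\begin{equation}\label{conj}
(\Delta+pu^{p-1})\varphi=v^{a}\dv(v^{-2a}\nabla\psi)+\sigma v^{-a}\psi .
\end{equation}
For $\varphi\in C_c^\infty(\Om)$, since $A\le v^{-2a}g$, this gives
\[
\int_\Om|\nabla\varphi|^2-(pu^{p-1}+\Lambda)\varphi^2
=\int_\Om v^{-2a}\big(|\nabla\psi|^2-(\sigma+\Lambda)\psi^2\big)\ge\int_\Om\psi\,\mathcal A\psi .
\]
By Lemma \ref{index} and the min-max principle, $\lambda_2(u)\ge\Lambda$.

Now let $p=3$, so that $c=0$ and $\Lambda=2$, and let $\Om$ be the hemisphere centred at $e$. For $0\ne\xi\perp e$, the function $v^{-2}\psi_\xi=u\ell_\xi-\langle\nabla u,\nabla\ell_\xi\rangle$ is not identically zero and vanishes on $\partial\Om$. By \eqref{conj} and Lemma \ref{three}, it is an eigenfunction with eigenvalue $2$. Since $\lambda_1(u)<0$, we get $\lambda_2(u)=2$.

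(b) By \eqref{Gchar}, the power convex solutions with exponent $p\le3$ are the points of $\cG$ over $p$. By (a) and the implicit function theorem, near each of them $\cS$ is a $C^1$ graph over $p$. This graph lies in $\cG$, because $\cG$ is open. As $\cG$ is closed, it is compact over compact intervals of exponents, by Corollary \ref{onto}. So the number of power convex solutions is finite and locally constant on $(1,3]$. It equals $1$ near $p=1$, hence everywhere. The resulting curve contains $\Gamma\cap\{p\le3\}$, so it lies in $\cK$. Since $\cK\subset\cG$, it is all of $\cK\cap\{p\le3\}$.
\end{proof}

\section{Further Directions}\label{s:further}

\subsection{Uniqueness}
The main remaining question is whether \eqref{P} has only one solution in every convex domain of $\Sp^2$. By Theorem \ref{general}, uniqueness for a given $\Om$ and $p$ implies strict power convexity. The planar proofs \cite{BCDT,CLPZZ} compare an arbitrary solution with all translates and dilates of a power convex one, and we know of no substitute for this family on the sphere. Even the nondegeneracy of the solutions on $\cK$ is open for $p>3$. In Section \ref{s:nondeg} the inequality $A\le v^{-2a}g$ fails for $3<p<5$, and $\Lambda$ is negative for $p>5$.

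\subsection{Higher dimensions}
Identity \eqref{lR} and the nodal line argument are two-dimensional. We do not know whether the range $p\le\frac{2n}{2n-3}$ of \cite{LW} can be enlarged to all subcritical exponents on $\Sp^n$, $n\ge3$.

\end{document}
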